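# Softer Relaxations, Better Mechanisms: Tight Bounds for Relax-and-Round

Claude

*Autonomous unpublished manuscript*

## Abstract

A relax-and-round algorithm becomes a mechanism once each agent is charged its bid for the outcome. Dütting, Kesselheim, and Tardos proved that if the relaxation is solved exactly and is $(\lambda,\mu)$-smooth, and the rounding is oblivious and $\alpha$-approximate, then this mechanism is $(\lambda/(2\alpha),\mu)$-smooth. We replace the factor $2$ by $e/(e-1)$. More precisely, we bound the Price of Anarchy by $\frac{\alpha}{\lambda}\cdot\frac{\mu}{1-e^{-\mu}}$, and we show for every $\mu$ that no better smoothness bound follows from these hypotheses.

Our theorem also needs less than smoothness, and it lets the relaxation penalize congestion instead of forbidding it. This gives asymptotic improvements. For any packing LP with column sparsity $d$ and an $\alpha$-approximate oblivious rounding scheme, the Price of Anarchy drops from $O(\alpha d)$ to $O(\alpha\log d/\log\log d)$. For $d$-sparse packing integer programs with $N$ variables we also obtain $O(d+\log N)$, where the earlier bound was $O(d^2)$. For combinatorial auctions with $\mathcal{MPH}$-$k$ valuations we obtain $O(k)$ in place of $O(k^2)$. No smooth mechanism can avoid the terms $\log d/\log\log d$, $d$, and $k$.

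## 1 Introduction

When the input to an optimization problem comes from self-interested agents, an approximation guarantee says little about the quality of the output. The simplest response is to run the algorithm on the reported values, charge everyone their bid, and study the equilibria. One then wants to know which algorithms keep their guarantees under this treatment.

Lucier and Borodin [16] gave a positive answer for greedy algorithms. Dütting, Kesselheim, and Tardos [8] gave one for relaxation and rounding. They showed that a relaxation with Price of Anarchy $\beta$, proved via smoothness, and an $\alpha$-approximate oblivious rounding scheme combine into a mechanism with Price of Anarchy $2\alpha\beta$.

This leaves two questions. First, how much is really lost in the combination? Second, what can be done when both $\alpha$ and $\beta$ are large? For sparse packing problems and for auctions with complements, both grow linearly with the degree of complementarity. The mechanism is then quadratically worse than optimal, although the algorithm is only linearly worse. We answer the first question exactly, with a theorem general enough to address the second.

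### 1.1 Our Contributions

#### 1.1.1 Main Result

We allow the relaxation to maximize declared welfare minus a *penalty*, which may depend on the bids. We require only *marginal smoothness*, a lower bound on how much the agents could add to the optimal relaxed value, one at a time. Every smooth exact welfare maximizer has this property with the same parameters.

**Theorem 1 (Main Theorem, informal).** *Rounding a marginally $(\lambda,\mu)$-smooth relaxation with loss $\alpha$ gives a pay-your-bid mechanism that is $((1-1/e)\lambda/\alpha,\mu)$-smooth and has Price of Anarchy at most*
$$\frac{\alpha}{\lambda}\cdot\frac{\mu}{1-e^{-\mu}}.$$
*For every $\mu>0$ this is the best general bound provable via smoothness, even under the hypotheses of [8].*

With $\beta=\max(1,\mu)/\lambda$, the bound is at most $\frac{e}{e-1}\alpha\beta$, and its ratio to $\alpha\beta$ tends to $1$ exponentially fast in $\mu$. The deviations we use are random multiples of an agent's own valuation. The guarantee therefore covers coarse correlated equilibria and Bayes-Nash equilibria with correlated types.

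#### 1.1.2 Applications

**Sparse Packing Integer Programs.** Consider a packing LP with column sparsity $d$, $n$ agents, $L$ constraints, and an $\alpha$-approximate oblivious rounding scheme. The bounds in [8] are $O(\alpha d)$ and $O(\alpha(\log n+\log L))$. We improve both to $O(\alpha\log d/\log\log d)$, using the rounding scheme as a black box. We show that this overhead is necessary already when $\alpha=1$.

For general $d$-sparse programs $\alpha=\Theta(d)$, and [8] obtains $O(d^2)$. Here a second relaxation gives $O(d+\log N)$, where $N$ is the number of variables. For $N\le 2^{O(d)}$ this matches our lower bound of $\Omega(d)$.

**Combinatorial Auctions.** For $\mathcal{MPH}$-$k$ valuations we improve $O(k^2)$ to $O(k)$, which is optimal among smooth mechanisms. For XOS valuations our theorem improves the bound for the unchanged mechanism of [8] from about $6.33$ to $3.66$.

The new mechanisms can be run in polynomial time on explicitly listed bids.

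### 1.2 Related Work

The closest work is [8]. We refer to its arXiv version, and we know of no later improvement of the bounds quoted above. Our Lemma 1 is the comparison with VCG utilities used there. Similar arguments for declared welfare maximizers appear in Babaioff et al. [3] and Lucier and Syrgkanis [17]. The distribution of our deviations is the one Syrgkanis and Tardos [20] use for first-price auctions; see also Hartline et al. [13]. We carry it over to arbitrary outcome spaces by an envelope argument in the spirit of Milgrom and Segal [18].

Linear bounds were known in other models. Greedy mechanisms achieve $O(d)$ for bundles of at most $d$ items [16]. Simultaneous first-price auctions achieve $O(k)$ for $\mathcal{MPH}$-$k$ valuations with independent types [10], but item bidding can be very inefficient with correlated types [11]. Dütting et al. [6] obtain $O(k)$, and $O(d)$ when no option uses more than half of a capacity, with posted prices computed from independent priors. Lavi and Swamy [15] turn LP rounding into mechanisms that are truthful in expectation. They use VCG payments, and their guarantee concerns truthful play.

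Our relaxations borrow algorithmic tools. Exponential congestion costs go back to [1, 19], and Krysta and Vöcking [14] combine them with overselling. Recording the load separately at each value level is familiar from online allocation with free disposal [5]. The rounding in Section 4.2 simplifies that of Bansal et al. [4], and the item claims in Section 5 resemble the prices in [6].

Dütting and Kesselheim [7] characterize the bounds provable via smoothness in single-parameter settings and derive lower bounds. Our Proposition 1 is a result of that kind. It uses the standard instance of disjoint groups (see, e.g., [2]).

## 2 Preliminaries

**Mechanism Design Basics.** There are $n$ agents and a set $\Omega$ of outcomes. The valuation $v_i$ and the bid $b_i$ of agent $i$ belong to a class $V_i$ of bounded non-negative functions on $\Omega$. We assume that $V_i$ is closed under multiplication by any $\theta\in[0,1]$. (The proofs in [8] use this for $\theta=1/2$, and all applications there satisfy it for every $\theta$.) We write $b(x)=\sum_i b_i(x)$ and $OPT(v)=\max_{x\in\Omega}v(x)$. Throughout, maxima are assumed to be attained and outcome rules to be measurable.

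A *pay-your-bid mechanism* picks a possibly random outcome $f(b)$ and charges agent $i$ the amount $b_i(f(b))$. We write $u_i(b;v_i)$ for expected value minus expected payment, and $\mathrm{Rev}(b)$ for the expected total payment.

**The Smoothness Framework.** As in [8, 20], a mechanism is *$(\lambda,\mu)$-smooth* if there are random deviations $b_i'$, each depending only on $v$ and $b_i$, such that for all $v$ and $b$,
$$\sum_i \mathbf E\big[u_i((b_i',b_{-i});v_i)\big]\ \ge\ \lambda\, OPT(v)-\mu\,\mathrm{Rev}(b).$$
It is smooth *by scaling* if $b_i'=\theta v_i$, where $\theta$ has a fixed distribution on $[0,1]$.

**Price of Anarchy.** The Price of Anarchy is the worst ratio of expected optimal welfare to expected equilibrium welfare. Smoothness by scaling bounds it by $\max(1,\mu)/\lambda$, both for coarse correlated equilibria and for Bayes-Nash equilibria with arbitrarily correlated types. Indeed, each agent can play its deviation or bid zero. So the total equilibrium utility $U$ satisfies $U\ge\lambda\mathbf E[OPT]-\mu\mathbf E[\mathrm{Rev}]$ and $U\ge0$, while welfare equals $U+\mathbf E[\mathrm{Rev}]$. All our upper bounds hold in this generality.

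**Penalized Relaxations.** A *penalized relaxation* has a set $\Omega'$ of relaxed outcomes. Each bid defines a bounded non-negative function on $\Omega'$, with $(\theta b_i)(z)=\theta b_i(z)$. There is also a penalty $\Phi(z;b)\ge0$ satisfying
$$\Phi(z;\theta b_i,b_{-i})\le\Phi(z;b)\qquad\text{for all } i \text{ and all }\theta\in[0,1]. \tag{1}$$
Put
$$F(z;b)=b(z)-\Phi(z;b),\qquad W(b)=\max_{z\in\Omega'}F(z;b),$$
and let $f'(b)$ be a maximizer. The relaxations of [8] are those with $\Omega'\supseteq\Omega$ and $\Phi=0$.

**Rounding.** A rounding scheme turns $f'(b)$ into a random outcome $f(b)\in\Omega$. It has *loss $\alpha$* if
$$\mathbf E[b_i(f(b))]\ge b_i(f'(b))/\alpha\qquad\text{for all } b \text{ and } i.$$
An *$\alpha$-approximate oblivious* scheme sees only the relaxed outcome and preserves, in expectation, a $1/\alpha$ fraction of every valuation of every agent. Such a scheme has loss $\alpha$.

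## 3 Rounding and Marginally Smooth Relaxations

The marginal contribution of agent $i$ to the relaxed problem is
$$\Delta_i(v_i,b)=W(v_i,b_{-i})-W(0,b_{-i}).$$
For $\lambda,\mu>0$, we call a penalized relaxation *marginally $(\lambda,\mu)$-smooth* if for all $v$ and $b$,
$$\sum_i\Delta_i(v_i,b)\ \ge\ \lambda\,OPT(v)-\mu\,W(b).$$
The benchmark is the optimum of the original problem. Enlarging $\Omega'$ does not raise it, which our applications will exploit.

**Theorem 2 (Main Result).** *Let $M$ be the pay-your-bid mechanism obtained from a marginally $(\lambda,\mu)$-smooth relaxation by rounding with loss $\alpha$. For every $c>0$, $M$ is*
$$\Big(c\,(1-e^{-1/c})\,\frac{\lambda}{\alpha},\ c\mu\Big)\text{-smooth by scaling.}$$
*In particular, taking $c=1/\mu$, its Price of Anarchy is at most $\dfrac{\alpha\mu}{\lambda(1-e^{-\mu})}$.*

We first check that the hypothesis is implied by the one in [8].

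**Lemma 1.** *Let $\Omega'\supseteq\Omega$ and $\Phi=0$. If the pay-your-bid mechanism $M'$ with outcome rule $f'$ is $(\lambda,\mu)$-smooth, then the relaxation is marginally $(\lambda,\mu)$-smooth.*

*Proof.* Take any bid $b_i'$ and let $z=f'(b_i',b_{-i})$. Optimality of $z$ gives $b_i'(z)+\sum_{j\ne i}b_j(z)\ge W(0,b_{-i})$. Hence
$$v_i(z)-b_i'(z)\le v_i(z)+\sum_{j\ne i}b_j(z)-W(0,b_{-i})\le\Delta_i(v_i,b).$$
So no deviation earns agent $i$ more than $\Delta_i(v_i,b)$. The revenue of $M'$ is $W(b)$, and the relaxed optimum is at least $OPT(v)$. The claim now follows from the smoothness inequality. ∎

The next lemma is the source of the improved constant. It accounts for the value an agent receives at every scale of its bid.

**Lemma 2.** *Fix $v_i$ and $b_{-i}$, and let $a_i(\theta)=v_i(f'(\theta v_i,b_{-i}))$. For every $\bar\theta\in[0,1]$,*
$$\int_0^{\bar\theta}a_i(\theta)\,d\theta\ \ge\ \Delta_i(\bar\theta v_i,b).$$

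*Proof.* Let $G(\theta)=W(\theta v_i,b_{-i})$. For $\theta'<\theta$, evaluate the objective for the bid $\theta'v_i$ at the maximizer for the bid $\theta v_i$. By (1),
$$G(\theta)-G(\theta')\le(\theta-\theta')\,a_i(\theta).$$
If $K$ is an upper bound on $v_i$, it follows that $G(\theta)-K\theta$ is non-increasing. By Lebesgue's theorem on monotone functions, $G$ is differentiable almost everywhere and $G(\bar\theta)-G(0)\le\int_0^{\bar\theta}G'$. Letting $\theta'\uparrow\theta$ above shows that $G'(\theta)\le a_i(\theta)$ wherever the derivative exists. ∎

*Proof of Theorem 2.* Let $\bar\theta=1-e^{-1/c}$. Agent $i$ bids $\theta v_i$, where $\theta$ has density $c/(1-\theta)$ on $[0,\bar\theta]$. For $\theta>0$, the rounding guarantee for the bid $\theta v_i$ gives
$$u_i((\theta v_i,b_{-i});v_i)=(1-\theta)\,\mathbf E\big[v_i(f(\theta v_i,b_{-i}))\big]\ge\frac{1-\theta}{\alpha}\,a_i(\theta).$$
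We integrate, apply Lemma 2, and use marginal smoothness for the profile $\bar\theta v$:
$$\sum_i\mathbf E\big[u_i((\theta v_i,b_{-i});v_i)\big]\ \ge\ \frac c\alpha\sum_i\Delta_i(\bar\theta v_i,b)\ \ge\ \frac c\alpha\big(\lambda\bar\theta\,OPT(v)-\mu W(b)\big).$$
Finally, $W(b)\le b(f'(b))\le\alpha\,\mathrm{Rev}(b)$ because $\Phi\ge0$. ∎

**Corollary 1.** *Suppose the pay-your-bid mechanism $M'$ maximizes declared welfare exactly over $\Omega'\supseteq\Omega$ and is $(\lambda,\mu)$-smooth. Let $M$ be obtained from it by $\alpha$-approximate oblivious rounding. Then $M$ is $((1-1/e)\lambda/\alpha,\mu)$-smooth, and its Price of Anarchy is at most*
$$\frac{\alpha\mu}{\lambda(1-e^{-\mu})}\ \le\ \frac{e}{e-1}\cdot\frac{\alpha\max(1,\mu)}{\lambda}.$$

*Proof.* Combine Lemma 1 with Theorem 2 for $c=1$ and $c=1/\mu$. The last inequality holds because $\mu/(1-e^{-\mu})$ increases in $\mu$ and $1/(1-e^{-\mu})$ decreases. ∎

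The loss that remains is unavoidable.

**Theorem 3.** *For all $\mu,\varepsilon>0$ there are $\lambda$, $\alpha$, and an instance of Corollary 1 with the following property. Whenever $M$ is $(\hat\lambda,\hat\mu)$-smooth,*
$$\frac{\max(1,\hat\mu)}{\hat\lambda}\ \ge\ (1-\varepsilon)\,\frac{\alpha\mu}{\lambda(1-e^{-\mu})}.$$

The proof is in Appendix A. The case $\mu=1$ shows that $1-1/e$ in Corollary 1 cannot be replaced by a larger constant.

We close with an observation used in all applications. In each of them, a relaxed outcome $z$ has one block of coordinates per agent. The vector $z^{-i}$ obtained by zeroing block $i$ is feasible, and $F(z;0,b_{-i})=F(z^{-i};b)$. Therefore $W(0,b_{-i})\le W(b)$ for all $b$, and so
$$\Delta_i(v_i,b)\ \ge\ \max\{0,\ W(v_i,b_{-i})-W(b)\}. \tag{2}$$

## 4 Sparse Packing Integer Programs

There are $N$ options, partitioned into sets $J_1,\dots,J_n$, one per agent. Let
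$$Q=\Big\{z\in\mathbb R^N_{\ge0}:\ \sum_{j\in J_i}z_j\le1\text{ for all }i\Big\}.$$
The outcomes are the integral points $x\in Q$ with $Ax\le\mathbf 1$, and the *natural LP* drops integrality. We have scaled the capacities to $1$ and removed options that are infeasible on their own, so $A_{\ell j}\in[0,1]$. Each set $S_j=\{\ell:A_{\ell j}>0\}$ has at most $d$ elements. Bids and valuations are linear: $b_i(z)=\sum_{j\in J_i}b_jz_j$, where $b_j$ is the bid on option $j$. We write $\mathbf 1_j$ for the $j$-th unit vector.

Let $r\ge3$ be the least integer with $r^{r-1}\ge2d$. Then $r=\Theta(\log d/\log\log d)$.

**Theorem 4.** *For $d$-sparse packing integer programs there are pay-your-bid mechanisms with Price of Anarchy at most*

*(a) $17r\alpha$, given any $\alpha$-approximate oblivious rounding scheme for the natural LP;*

*(b) $10(4d+1+\ln N)$.*

Bansal et al. [4, Section 2.1] round any fractional solution $x$ of a packing program with column sparsity $s$ so that each option $j$ is chosen with probability at least $x_j/(8s)$. Counting the constraints of $Q$, part (a) thus always applies with $\alpha=8(d+1)$.

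For each part we construct a marginally smooth relaxation and apply Theorem 2.

### 4.1 Soft Capacities

For $t>0$, consider the load on constraint $\ell$ from options that bid at least $t$ per unit of it:
$$y_\ell(t)=\sum_{j:\ b_j\ge tA_{\ell j}}A_{\ell j}z_j .$$
We use the penalty
$$\Phi(z;b)=\sum_\ell\int_0^\infty\phi(y_\ell(t))\,dt,\qquad\text{where}\quad \phi(y)=\int_0^y r^{\,s-2r}\,ds .$$
It is convex and differentiable in $z$. Lowering a bid can only lower the loads, so (1) holds. Let $\Omega'=\{z\in Q:Az\le2r\mathbf 1\}$. The penalty makes these enlarged capacities redundant.

**Lemma 3.** *The maximum of $F(\cdot\,;b)$ over $Q$ is attained in $\Omega'$.*

*Proof.* Options with $b_j=0$ do not affect $F$, so take a maximizer $z\in Q$ that vanishes on them. Suppose $(Az)_\ell>2r$. Among the options with $A_{\ell j}z_j>0$, let $j$ minimize $b_j/A_{\ell j}$. For $t\le b_j/A_{\ell j}$ we have $y_\ell(t)=(Az)_\ell$, and hence $\phi'(y_\ell(t))>1$. Thus
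$$\frac{\partial\Phi}{\partial z_j}\ \ge\ A_{\ell j}\int_0^{b_j/A_{\ell j}}\phi'(y_\ell(t))\,dt\ >\ b_j .$$
Decreasing $z_j$ would increase $F$, a contradiction. ∎

**Lemma 4.** *This relaxation is marginally $(1/2,4)$-smooth.*

*Proof.* For all $y\ge0$,
$$\phi'(y+1)\le\frac1{2d}+y\phi'(y)\qquad\text{and}\qquad\phi(y)\le\frac{y}{6d}+\frac{y\phi'(y)}3. \tag{3}$$
For $y<r$ the first terms suffice, since $\phi'(y+1)\le r^{1-r}$ and $\phi(y)\le yr^{-r}$. For $y\ge r$ the second terms suffice, since $\phi'(y+1)=r\phi'(y)$ and $\phi(y)\le\phi'(y)/\ln r$.

Let $z=f'(b)$, with loads $y_\ell$, and define prices
$$q_\ell=\int_0^\infty y_\ell(t)\,\phi'(y_\ell(t))\,dt .$$
The derivative of $s\mapsto F(sz;b)$ at $s=1$ is non-negative, which means $\sum_\ell q_\ell\le b(z)$. Moreover,
$$\sum_\ell\int_0^\infty y_\ell(t)\,dt=\sum_j|S_j|\,b_jz_j\le d\,b(z).$$
The second inequality in (3) now gives $\Phi(z;b)\le b(z)/2$, and so $b(z)\le2W(b)$.

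Let $x^*\in\Omega$ be optimal for $v$, and suppose it gives option $j$ to agent $i$. Consider the point $z^{-i}+\mathbf 1_j\in Q$ under the bids $(v_i,b_{-i})$. Its load on $\ell\in S_j$ is at most $y_\ell(t)+A_{\ell j}$ for $t\le v_j/A_{\ell j}$. All its other loads are at most $y_\ell(t)$. By convexity of $\phi$ and (3), its penalty exceeds $\Phi(z;b)$ by at most
$$\sum_{\ell\in S_j}A_{\ell j}\int_0^{v_j/A_{\ell j}}\phi'(y_\ell(t)+1)\,dt\ \le\ \frac{v_j}2+\sum_\ell A_{\ell j}q_\ell .$$
By Lemma 3, $W(v_i,b_{-i})$ is at least the objective at this point. With (2) we get
$$\Delta_i(v_i,b)\ \ge\ \frac{v_j}{2}-b_i(z)-\sum_\ell A_{\ell j}q_\ell .$$
Agents who receive nothing in $x^*$ have $\Delta_i\ge0$. Summing and using $Ax^*\le\mathbf 1$,
$$\sum_i\Delta_i(v_i,b)\ \ge\ \tfrac12OPT(v)-2b(z)\ \ge\ \tfrac12OPT(v)-4W(b).\qquad∎$$

*Proof of Theorem 4(a).* For $z\in\Omega'$, the point $z/(2r)$ is feasible for the natural LP. Applying the given scheme to it is a rounding with loss $2r\alpha$. Theorem 2 and Lemma 4 give the bound $16r\alpha/(1-e^{-4})<17r\alpha$. ∎

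### 4.2 Pooled Capacities

Rounding does not need each constraint to be lightly loaded. It is enough that the constraints of each option are lightly loaded on average. Define an $N\times N$ conflict matrix by
$$C_{hj}=\min\Big\{1,\ 2\sum_{\ell\in S_h}A_{\ell j}\Big\}.$$
Every $x\in\Omega$ satisfies $(Cx)_h\le2d$ for all $h$. Put
$$\psi(z)=\ln\sum_h e^{(Cz)_h},\qquad R=4d+1+\ln N,\qquad\Omega'=\{z\in Q:\psi(z)\le R\},$$
and let $\Phi=0$. The function $\psi$ is convex and non-decreasing, and $\Omega\subseteq\Omega'$.

**Lemma 5.** *This relaxation is marginally $(1,2)$-smooth.*

*Proof.* Let $z=f'(b)$, and let $\pi_h=e^{(Cz)_h-\psi(z)}$, so that $\sum_h\pi_h=1$. For each option $j$ put
$$\delta_j=\frac1{2d}\sum_h\pi_hC_{hj}\in[0,1].$$
Since $e^s\le1+2s$ on $[0,1]$,
$$\psi(z+\mathbf 1_j)=\psi(z)+\ln\sum_h\pi_he^{C_{hj}}\le R+4d\delta_j .$$
Also $\psi(\mathbf 1_j)\le1+\ln N=R-4d$. For $j\in J_i$, monotonicity and convexity therefore give
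$$\psi\big((1-\delta_j)z^{-i}+\mathbf 1_j\big)\le(1-\delta_j)(R+4d\delta_j)+\delta_j(R-4d)\le R .$$
So this point lies in $\Omega'$, and (2) yields
$$\Delta_i(v_i,b)\ge v_j-b_i(z)-\delta_jW(b).$$
For an optimal $x^*\in\Omega$ we have $\sum_j\delta_jx_j^*=\frac1{2d}\sum_h\pi_h(Cx^*)_h\le1$. Summing over the options chosen in $x^*$, and using $\Delta_i\ge0$ for the other agents, proves the claim. ∎

*Proof of Theorem 4(b).* Given $z\in\Omega'$, draw independently for each agent at most one option, namely $j$ with probability $z_j/(2R)$. Keep a drawn option $h$ if the sum of $C_{hj}$ over the other drawn options $j$ is less than $1$.

The result is feasible. If $h$ is kept, the other drawn options put load less than $1/2$ on each $\ell\in S_h$. If a constraint is used by at least two kept options, applying this to two of them bounds its load by $1$. A single option fits by assumption.

Given that $h$ is drawn, the sum in its test has expectation at most $(Cz)_h/(2R)\le1/2$. By Markov's inequality, $h$ is then kept with probability at least $1/2$. The scheme is thus oblivious and $4R$-approximate. Theorem 2 and Lemma 5 give the bound $8R/(1-e^{-2})<10R$. ∎

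### 4.3 Lower Bounds

The following bounds hold for every mechanism whose payments are non-negative and vanish when all bids are zero.

**Proposition 1.** *There are instances of each of the following kinds on which every such $(\lambda,\mu)$-smooth mechanism has $\max(1,\mu)/\lambda$ at least*

*(a) $\Omega(\log d/\log\log d)$: $d$-sparse programs whose natural LP has a $1$-approximate oblivious rounding scheme;*

*(b) $\Omega(d)$: $d$-sparse programs with $N\le d^2$;*

*(c) $\Omega(k)$: combinatorial auctions with $\mathcal{MPH}$-$k$ valuations.*

*Proof.* Suppose there are $g$ groups of $g$ agents, and a set of agents can be served exactly when it lies within one group. We show that $\lambda g\le1+\mu$, which implies $\max(1,\mu)/\lambda\ge g/2$.

Let $v^a$ be the profile in which the members of group $a$ have value $1$ for being served and all others have value $0$. For $i$ in group $a$, let $D_i$ be the distribution of $i$'s smoothness deviation for $v^a$ when its own bid is $0$.

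For $0\le t\le g$, choose $t$ distinct groups uniformly at random and a uniformly random representative of each. Each representative $i$ bids according to $D_i$, and everyone else bids $0$. Let $P_t$ be the expected revenue. Let $U_t$ be the expected total utility of the representatives when each values service at $1$. At most one of them is served, so $U_t+P_t\le1$. Also $P_0=0$.

Apply smoothness to the random bids with $t-1$ groups and to $v^a$, where $a$ is a random unchosen group. Agents outside group $a$ have non-positive utility. A deviation by a random member of group $a$ produces the experiment with $t$ groups, with the deviator as a random representative. Hence
$$g\,U_t/t\ \ge\ \lambda g-\mu P_{t-1}.$$
Suppose $\lambda g>1+\mu$. Then $P_{t-1}\le1$ implies $U_t>t/g$, and hence $P_t\le1$. By induction $U_g>1$, a contradiction.

For (a), introduce one unit-capacity constraint for each way of choosing one agent from every group. Then $d=g^{g-1}$, and the LP says $\sum_a m_a\le1$, where $m_a$ is the largest coordinate of $x$ in group $a$. To round without loss, pick group $a$ with probability $m_a$ and serve each of its members $i$ with probability $x_i/m_a$.

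For (b) and (c), let $g$ be prime and let the items be the points of $\mathbb F_g^2$. Each agent wants one non-vertical line, and groups correspond to slopes. Two distinct lines are disjoint exactly when their slopes agree. Here $d=k=g$ and $N=g^2$. ∎

## 5 Combinatorial Auctions

There are $m$ items. An $\mathcal{MPH}$-$k$ valuation [10] has the form
$$b_i(S)=\max_a\sum_{T\subseteq S}b_{iaT},$$
where $a$ ranges over a finite set of *clauses*, $T$ ranges over non-empty sets of at most $k$ items, and $b_{iaT}\ge0$. The case $k=1$ is XOS. Agents bid by listing their non-zero coefficients, and scaling a bid scales these coefficients.

**Theorem 5.** *For $\mathcal{MPH}$-$k$ valuations there is a pay-your-bid mechanism with Price of Anarchy at most $33k$.*

The relaxation has no supply constraints. Let
$$\Omega'=\Big\{z\ge0:\ \sum_a\max_Tz_{iaT}\le1\text{ for all }i\Big\},\qquad b_i(z)=\sum_{a,T}b_{iaT}z_{iaT}.$$
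A point $z$ defines a random *request* for each agent $i$. Pick clause $a$ with probability $\max_Tz_{iaT}$, and no clause with the remaining probability. Then draw $u$ uniformly from $(0,\max_Tz_{iaT}]$ and request all pairs $(a,T)$ with $z_{iaT}\ge u$. Each pair is requested with probability $z_{iaT}$.

The agent's *claim* $w_{i\ell}$ on item $\ell$ is the sum of $b_{iaT}$ over its requested pairs with $\ell\in T$. For $t>0$ define
$$y_{i\ell}(t)=\Pr[w_{i\ell}\ge t],\qquad y_\ell=\sum_iy_{i\ell},\qquad\Phi(z;b)=\frac1{2k}\sum_\ell\int_0^\infty y_\ell(t)^2\,dt .$$
Lowering a bid lowers the claims, so (1) holds.

**Lemma 6.** *This relaxation is marginally $(1/2,4)$-smooth.*

*Proof.* Let $z=f'(b)$. For $s\in[0,1]$ we have $\Phi(sz;b)=s^2\Phi(z;b)$. Optimality of $z$ thus gives $2\Phi(z;b)\le b(z)$, and so $b(z)\le2W(b)$. Let $q_\ell=\int_0^\infty y_\ell=\sum_i\mathbf E[w_{i\ell}]$. Each requested pair contributes to at most $k$ claims, so $\sum_\ell q_\ell\le k\,b(z)$.

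Let $(S_1^*,\dots,S_n^*)$ be an optimal allocation for $v$. Fix $i$ and a clause $a$ attaining $v_i(S_i^*)$. Replace block $i$ of $z$ by the block that is $1$ on the pairs $(a,T)$ with $T\subseteq S_i^*$ and $0$ elsewhere. Under the bid $v_i$, the new claims $w_\ell^*$ are deterministic, vanish outside $S_i^*$, and sum to at most $k\,v_i(S_i^*)$. The function $y_\ell$ rises by at most $1$, and only on $(0,w_\ell^*]$. The penalty therefore rises by at most
$$\frac1{2k}\sum_{\ell\in S_i^*}(2q_\ell+w_\ell^*).$$
By (2),
$$\Delta_i(v_i,b)\ \ge\ \frac12v_i(S_i^*)-b_i(z)-\frac1k\sum_{\ell\in S_i^*}q_\ell .$$
The sets $S_i^*$ are disjoint, so the sum over $i$ is at least $\frac12OPT(v)-2b(z)\ge\frac12OPT(v)-4W(b)$. ∎

**Lemma 7.** *This relaxation can be rounded with loss $4k$.*

*Proof.* Let $z=f'(b)$. Independently activate each agent with probability $1/(2k)$ and draw its request. Give each item to an active agent with the highest claim on it.

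Condition on agent $i$ being active, and write $y_{-i,\ell}=y_\ell-y_{i\ell}$. Its requested pairs lie in one clause and have expected total weight $b_i(z)$. Losing item $\ell$ destroys weight at most $w_{i\ell}$. Given a claim $w_{i\ell}>0$, this happens with probability at most $y_{-i,\ell}(w_{i\ell})/(2k)$.

Since $y_{-i,\ell}$ is non-increasing, $w\,y_{-i,\ell}(w)\le\int_0^wy_{-i,\ell}$. The expected destroyed weight is therefore at most
$$\frac1{2k}\sum_\ell\int_0^\infty y_{i\ell}(t)\,y_{-i,\ell}(t)\,dt\ \le\ \frac12\big(\Phi(z;b)-\Phi(z^{-i};b)\big)\ \le\ \frac12b_i(z).$$
The first step uses $y_\ell^2-y_{-i,\ell}^2\ge2y_{i\ell}y_{-i,\ell}$. The second uses only $F(z;b)\ge F(z^{-i};b)$. The agent's bid for its bundle is at least the surviving weight, so $\mathbf E[b_i(f(b))]\ge b_i(z)/(4k)$. ∎

*Proof of Theorem 5.* Theorem 2 and Lemmas 6 and 7 give the bound $32k/(1-e^{-4})<33k$. ∎

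For small $k$ the configuration LP gives better constants. Let $W^b(q)$ be its value under supply vector $q$. It is shown in [8, Section 7] that every fractional solution $x$, in which agent $i$ uses supply $x_i$, satisfies
$$\sum_i\big(W^{b_{-i}}(\mathbf 1)-W^{b_{-i}}(\mathbf 1-x_i)\big)\le(k+1)W^b(\mathbf 1).$$
Since $W(v_i,b_{-i})\ge v_i(x)+W^{b_{-i}}(\mathbf 1-x_i)$, that LP is marginally $(1,k+1)$-smooth. For XOS valuations it has an $\frac e{e-1}$-approximate oblivious rounding scheme [9]. Theorem 2 then gives $\frac{e}{e-1}\cdot\frac{2}{1-e^{-2}}<3.66$, compared with $\frac{4e}{e-1}$ in [8].

## 6 Extensions

Our relaxations are not linear programs, so an efficient implementation will solve them only approximately. This costs a constant factor.

**Proposition 2.** *Consider a marginally $(\lambda,\mu)$-smooth relaxation with $W(0,b_{-i})\le W(b)$ for all $b$ and $i$. Suppose we compute a point of objective value at least $(1-\varepsilon)W(b)$ and round it with loss $\alpha$. The resulting pay-your-bid mechanism is $\big(\frac{(1-\varepsilon)\lambda}{2\alpha},\ \mu+\frac{\varepsilon n}{1-\varepsilon}\big)$-smooth for the deviations $v_i/2$.*

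*Proof.* Let $z$ be the point computed for $(v_i/2,b_{-i})$. By (1),
$$(1-\varepsilon)W(v_i/2,b_{-i})\le v_i(z)/2+W(0,b_{-i}).$$
The deviation therefore earns at least
$$\frac{v_i(z)}{2\alpha}\ge\frac1\alpha\big((1-\varepsilon)\Delta_i(v_i/2,b)-\varepsilon W(b)\big).$$
Sum over $i$, apply marginal smoothness to $v/2$, and use $(1-\varepsilon)W(b)\le\alpha\,\mathrm{Rev}(b)$. ∎

All three relaxations maximize a concave function over a convex set. This needs an argument only in Section 5.

**Lemma 8.** *The penalty of Section 5 is convex in $z$. Its value and a subgradient can be computed in polynomial time.*

*Proof.* Fix an item $\ell$. For each pair $(i,a)$, list the sets $T\ni\ell$ in some order. Form a step function on $(0,\infty)$ that has, in this order, one step of length $b_{iaT}$ and height $z_{iaT}$ for each $T$, and is zero afterwards. Let $Y$ be the sum of these functions. For fixed orders, $Y$ is linear in $z$, so $\int Y^2$ is a convex quadratic.

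If every list is sorted by decreasing height, then $Y=y_\ell$. By the Hardy–Littlewood rearrangement inequality, these orders simultaneously maximize every cross term of $\int Y^2$, and the square terms do not depend on the orders. So $\int y_\ell^2$ is a maximum of convex quadratics, and sorting finds one that attains the maximum. ∎

In Section 5 we keep only the variables with $b_{iaT}>0$. In all three relaxations, $\Omega'$ contains the unit simplex and lies in the unit cube. Evaluating $F$ at unit vectors shows that $W(b)$ is at least half the largest bid coefficient. The ellipsoid method [12] therefore finds a feasible point of value at least $(1-\varepsilon)W(b)$ in time polynomial in the input size and $\log(1/\varepsilon)$.

For Lemma 7 we add one step: while some agent has $F(z^{-i};b)>F(z;b)$, replace $z$ by $z^{-i}$. This happens at most $n$ times, and it ensures the only optimality property used in that proof.

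With $\varepsilon=1/(100n)$, Proposition 2 gives polynomial-time mechanisms whose Price of Anarchy is at most twice the bounds in Theorems 4 and 5. In Theorem 4(a) this assumes that the given rounding scheme is efficient. These guarantees require only that no agent regrets not having bid half its value.

## 7 Discussion

We have determined the worst-case loss in transferring smoothness through oblivious rounding. The larger gains came from choosing the relaxation with incentives in mind. A hard capacity can block an agent at a single constraint, whereas a soft one lets it enter at a price that the revenue covers.

Some questions remain. When $N$ is superexponential in $d$, our bounds for general sparse programs leave a gap between $\Omega(d)$ and $O(d\log d/\log\log d)$. Our auction reads explicit bids, and we do not know whether demand queries suffice. Finally, our lower bounds limit what smoothness can prove, and do not construct bad equilibria. Theorem 3 also uses that a deviation may depend on the agent's own bid, as the definition in [8, 20] allows. A better constant may be possible for relaxations that are smooth without this dependence.

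## References

1. B. Awerbuch, Y. Azar, S. Plotkin. Throughput-competitive on-line routing. FOCS 1993.
2. M. Babaioff, N. Immorlica, R. Kleinberg. Matroids, secretary problems, and online mechanisms. SODA 2007.
3. M. Babaioff, B. Lucier, N. Nisan, R. Paes Leme. On the efficiency of the Walrasian mechanism. EC 2014.
4. N. Bansal, N. Korula, V. Nagarajan, A. Srinivasan. On $k$-column sparse packing programs. IPCO 2010; arXiv:0908.2256.
5. N. Devanur, Z. Huang, N. Korula, V. Mirrokni, Q. Yan. Whole-page optimization and submodular welfare maximization with online bidders. EC 2013.
6. P. Dütting, M. Feldman, T. Kesselheim, B. Lucier. Prophet inequalities made easy: Stochastic optimization by pricing non-stochastic inputs. FOCS 2017.
7. P. Dütting, T. Kesselheim. Algorithms against anarchy: Understanding non-truthful mechanisms. EC 2015.
8. P. Dütting, T. Kesselheim, É. Tardos. Algorithms as mechanisms: The price of anarchy of relax-and-round. arXiv:1511.09208; Mathematics of Operations Research 46(1):317–335, 2021.
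9. U. Feige. On maximizing welfare when utility functions are subadditive. SIAM Journal on Computing 39(1):122–142, 2009.
10. U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier, V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. AAAI 2015.
11. M. Feldman, H. Fu, N. Gravin, B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.
12. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
13. J. Hartline, D. Hoy, S. Taggart. Price of anarchy for auction revenue. EC 2014.
14. P. Krysta, B. Vöcking. Online mechanism design (randomized rounding on the fly). ICALP 2012.
15. R. Lavi, C. Swamy. Truthful and near-optimal mechanism design via linear programming. FOCS 2005.
16. B. Lucier, A. Borodin. Price of anarchy for greedy auctions. SODA 2010.
17. B. Lucier, V. Syrgkanis. Greedy algorithms make efficient mechanisms. EC 2015.
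18. P. Milgrom, I. Segal. Envelope theorems for arbitrary choice sets. Econometrica 70(2), 2002.
19. S. Plotkin, D. Shmoys, É. Tardos. Fast approximation algorithms for fractional packing and covering problems. Mathematics of Operations Research 20(2), 1995.
20. V. Syrgkanis, É. Tardos. Composable and efficient mechanisms. STOC 2013.

## A Tightness of the Main Theorem

We prove Theorem 3. Agent $0$ sets a threshold $\tau$ that the other agents do not know. In the relaxation they have a special bid that pays almost exactly $\tau$, whatever its value. Rounding makes this bid too expensive, and they are left to guess $\tau$ as in a first-price auction.

**The instance.** Fix a small $\eta\le\min\{1/8,\,e^{-\mu}/2\}$. Constants in $O(\eta)$ depend only on $\mu$. Let $H=2/\eta^2$ and $n\ge4\mu/\eta^4$. Let $\mathcal T$ be the set of multiples of $\eta$ in $(0,1]$, and put $B_\tau=n\tau/\mu$ for $\tau\in\mathcal T$.

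The agents are $0,1,\dots,n$. The table lists the outcomes and defines functions $h$, $g_i$, $q_i$, and $w_\tau$ on them. Here $i,j\in\{1,\dots,n\}$, $J\subseteq\{1,\dots,n\}$, $s,\tau\in\mathcal T$, and $[\cdot]$ is an indicator.

| outcome | $h$ | $g_i$ | $q_i$ | $w_\tau$ |
|---|---|---|---|---|
| closed | $0$ | $2\eta$ | $\eta^2$ | $B_\tau$ |
| buy$(j,s)$ | $1$ | $2\eta$ | $\eta^2+s[j=i]$ | $B_\tau-\tau$ if $s=\tau$, else $B_\tau-3$ |
| low$(J)$ | $1$ | $2\eta-\eta[i\in J]$ | $\eta^2$ | $B_\tau+\eta\lvert J\rvert-2$ |
| high$(j)$ | $1$ | $2\eta+[j=i]/\eta$ | $\eta^2$ | $B_\tau-1-1/\eta$ |
| ideal | $H$ | $2\eta$ | $\eta^2$ | $B_\tau-H$ |
| $\bot$ | $0$ | $0$ | $\eta^2$ | $0$ |

For $i\ge1$, the class $V_i$ consists of the non-negative combinations of the linearly independent functions $h,g_i,q_i$. The class $V_0$ consists of the functions $tw_\tau$ with $t\ge0$ and $\tau\in\mathcal T$.

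Off $\bot$ we have $B_\tau/2\le w_\tau\le(1+\mu)B_\tau$, because $B_\tau\ge2H$ and $\eta n\le\mu B_\tau$. Also $2(1+\mu)\le H$. Hence each of $g_i,q_i,w_\tau$ is at least $1/H$ times its maximum at every outcome other than $\bot$.

Let $\Omega'=\Omega$. Every valuation is minimized at $\bot$, so we can take for $f'$ an exact maximizer that never returns $\bot$. Let $\alpha\ge\eta^{-3}$. The rounding keeps the outcome with probability $1/\alpha$ and returns $\bot$ otherwise. It is oblivious and $\alpha$-approximate.

**Lemma 9.** *$M'$ is $(\lambda,\mu)$-smooth for some $\lambda=(1-O(\eta))/H$.*

*Proof.* For $i\ge1$ write $v_i=a_ih+\tilde v_i$, where $\tilde v_i$ combines $g_i$ and $q_i$, and let $\tilde v_0=v_0$. Then
$$OPT(v)\le H\sum_{i\ge1}a_i+\sum_{i\ge0}\max\tilde v_i ,$$
and every outcome of $f'$ has $\tilde v_i\ge\max\tilde v_i/H$.

Let $b_0=tw_\tau$, and let $\sigma_i$ be the coefficient of $g_i$ in $b_i$. Let $i^*$ maximize $\sigma_i$, and let $P=W(b)$ be the revenue. The outcomes closed and high$(i^*)$ show that
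$$P\ge nt\tau/\mu,\qquad P\ge2\eta\sum_i\sigma_i,\qquad P\ge\sigma_{i^*}/\eta. \tag{4}$$
Agent $0$ deviates to $0$. Agent $i\ge1$ deviates to $\eta a_ih+(1+\eta)\sigma_iq_i$, and we call the resulting outcome $x^i$.

*Few deviators are shut out.* Let $J=\{i:x^i=\text{closed}\}$. For $i\in J$, comparing with buy$(i,\tau)$ gives
$$\eta a_i+(1+\eta)\sigma_i\tau\le t\tau.$$
If $t=0$, then $a_i=0$ on $J$. If $t>0$ and $J\ne\emptyset$, compare closed with low$(J)$ under the deviation of any one member of $J$. As $\sigma_j\le t/(1+\eta)$ for all $j\in J$,
$$0\ \ge\ t(\eta|J|-2)-\frac{\eta|J|\,t}{1+\eta},$$
so $|J|\le4/\eta^2$. In all cases $\sum_{i\in J}a_i\le4t\tau/\eta^3\le\eta P$.

*The deviators pay little.* By (4), the constant part $\eta^2$ of the functions $q_i$ costs at most $\eta P$ in total. Agent $i$ pays a further $(1+\eta)\sigma_is$ if $x^i=\text{buy}(i,s)$. For $i=i^*$ this is at most $2\eta P$.

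Suppose $i\ne i^*$ and $x^i=\text{buy}(i,s)$. Comparing with high$(i^*)$ gives $2\sigma_i+t(1+1/\eta)\ge\sigma_{i^*}/\eta\ge\sigma_i/\eta$. Hence
$$(1+\eta)\sigma_i\le\frac{(1+\eta)^2}{1-2\eta}\,t\le(1+6\eta)\,t .$$
If $t=0$, the further payment is zero. If $t>0$, then $s=\tau$, since otherwise buy$(i,\tau)$ would be better by at least $(3-\tau)t-(1+6\eta)t>0$. These agents thus pay a further $(1+6\eta)nt\tau\le(1+6\eta)\mu P$ at most.

Each agent $i\ge1$ outside $J$ gains at least $(1-\eta)a_i$ from the $h$-parts of its value and bid. Adding everything up, the deviations earn at least
$$\frac{1-\eta}{H}\,OPT(v)-\mu'P,\qquad\text{where }\mu'=(1+6\eta)\mu+4\eta .$$
Now let each agent use its deviation with probability $\mu/\mu'$ and bid $0$ otherwise. Bidding $0$ has non-negative utility, so the lemma holds with $\lambda=(1-\eta)\mu/(\mu'H)$. ∎

**Lemma 10.** *If $M$ is $(\hat\lambda,\hat\mu)$-smooth, then*
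$$\frac{\hat\lambda}{\max(1,\hat\mu)}\le\frac1{\alpha H}\Big(\frac{1-e^{-\mu}}{\mu}+O(\eta)\Big).$$

*Proof.* Let $v_0=0$ and $v_i=h$ for $i\ge1$, so that $OPT(v)=nH$. Let $X\ge0$ be random with
$$\Pr[X\le y]=\frac{e^{-\mu}}{1-y}\qquad\text{for }0\le y\le1-e^{-\mu}.$$
Then $\mathbf E[X]=1-e^{-\mu}-\mu e^{-\mu}$. Let $\tau$ be the least multiple of $\eta$ that is at least $X+\eta$. It satisfies $\tau\le X+2\eta\le1$.

Consider the bids $b_0=w_\tau$ and $b_i=g_i$. The maximizer is closed, so $\mathrm{Rev}(b)=n(\tau/\mu+2\eta)/\alpha$. Agent $0$ cannot obtain positive utility. The deviation of an agent $i\ge1$ depends only on $v$ and $b_i$, so it is independent of $X$.

Fix a realization $\theta h+\sigma g_i+\rho q_i$ of this deviation, and a value of $\tau$ for which it has positive utility. Then $\theta<1$, and the relaxed outcome is not closed. The outcomes ideal, low$(J)$, and high$(j)$ with $j\ne i$ all have smaller declared welfare than closed. The outcome high$(i)$ can match closed only if $\sigma>1$, and then the payment exceeds the value. So the relaxed outcome is some buy$(j,s)$.

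The agent's expected value is then $1/\alpha$, and its expected payment is at least $\theta/\alpha+\rho\eta^2$. Positive utility forces $\rho<1/(\alpha\eta^2)\le\eta$. Since buy$(j,s)$ is at least as good as closed, $\theta+\rho\ge\tau$. Therefore $\theta\ge\tau-\eta\ge X$.

It follows that every deviation has expected utility at most
$$\max_{\theta\in[0,1]}\frac{(1-\theta)\Pr[X\le\theta]}{\alpha}=\frac{e^{-\mu}}{\alpha}.$$
Averaging the smoothness inequality over $X$ and multiplying by $\alpha/n$ gives
$$\hat\lambda\alpha H\ \le\ e^{-\mu}+\hat\mu\Big(\frac{\mathbf E[X]+2\eta}{\mu}+2\eta\Big)\ \le\ \max(1,\hat\mu)\Big(\frac{1-e^{-\mu}}{\mu}+O(\eta)\Big).\qquad∎$$

*Proof of Theorem 3.* Combine Lemmas 9 and 10, and take $\eta$ small enough in terms of $\mu$ and $\varepsilon$. ∎
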